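\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Hh}{{\dot H^{1/2}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Permanent BEC and ground state selection]{Permanent Bose--Einstein
condensation and ground state selection for trapped bosons in mean field QED}
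\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hartree--half-wave system for trapped bosons coupled, with strength
$\eta$, to coherent photons. Under a Diophantine condition on the trap, Chen and
Mezher proved that a resonance cascade describes this system up to times
$C\eta^{-2}\log(1/\eta)$ and fills the ground state. We derive the cascade in the
energy norm with no spectral hypothesis. Under qualitative conditions on the
ground level alone, we prove for data that overlap the ground state that the
approximation holds for all times, modulo a phase, and that the condensate
persists forever. For generic traps and fixed small $\eta$, every solution with
data in a given bounded set ends up near a single eigenstate, and this is the
ground state for an open dense set of data. An example in the harmonic trap shows
that some non-resonance condition is necessary for condensation.
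\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper concerns the long-time behavior of the system
\begin{equation}\label{sys}
\begin{cases}
i\partial_t\phi_t=\big(-\Delta+V+\eta^2\,v*|\phi_t|^2+\eta\,w*(u_t+\ov{u_t})\big)\phi_t,\\
i\partial_tu_t=|\nabla|u_t+\eta\,w*|\phi_t|^2
\end{cases}
\end{equation}
on $\R^3$, with $0<\eta\le1$ and $\|\phi_0\|_{L^2}=1$. It is the mean field
description \cite{LP} of bosons in a trap $V$ coupled to a coherent photon field.
The bosons keep their mass but can radiate their energy. Chen and Mezher
\cite{CM1} showed that, as $\eta\to0$, this drives them to the ground state by a
time $C\eta^{-2}\log(1/\eta)$. They assume that the eigenvalues of the trap are
simple, rationally independent and Diophantine. We determine what happens at all
later times, and we remove or weaken these assumptions.

\subsection{The effective resonance cascade}
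Let $H=-\Delta+V$ have distinct eigenvalues $E_0<E_1<\cdots$, of any multiplicity,
with spectral projections $P_k$. Let $\chi_0>0$ be the normalized ground state. We
write $\|\cdot\|$ for the $L^2$ norm, $\ip{f,g}=\int\ov fg$, and
$\widehat g(\xi)=\int e^{-ix\xi}g\,dx$. The occupation of level $k$ is
$p_k(\phi)=\|P_k\phi\|^2$. In the macroscopic time $T=\eta^2t$, put
\[
F^\eta(T)=e^{iTH/\eta^2}\phi_{T/\eta^2}.
\]
The limit $F$ of $F^\eta$ will solve the following cascade equation, where $F_m=P_mF$:
\begin{equation}\label{cascade}
i\partial_TF_m=\sum_{\substack{j,k,l\\E_m+E_j=E_k+E_l}}
P_m\Big[\cK_{E_k-E_j}\big(\ov{F_j}F_k\big)\,F_l\Big],\qquad F(0)=\phi_0 .
\end{equation}
Here
\begin{equation}\label{Kformal}
\cK_\nu g=v*g-w*\Big(\frac1{|\nabla|-\nu-i0}+\frac1{|\nabla|+\nu+i0}\Big)w*g .
\end{equation}
Section \ref{s:FGR} gives the precise meaning of both formulas. The symmetric part
of $\cK_\nu$ consists of the Hartree term and the Lamb shift. The rest is given by
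the Fermi Golden Rule form
\begin{equation}\label{Gamma}
\Gamma_\nu(g)=\frac1{8\pi^2}\int_{|\xi|=|\nu|}|\widehat w(\xi)|^2|\widehat g(\xi)|^2\,dS(\xi).
\end{equation}
Call the level $m$ \emph{non-resonant} if $E_m+E_j=E_k+E_l$ only when
$\{k,l\}=\{m,j\}$. If all levels are simple and non-resonant, \eqref{cascade} is the
diagonal cascade of \cite{CM1}, up to the normalization of the rates.

\subsection{Memory and dispersive remainders}
Eliminating the field leaves an equation for $\phi$ with a memory kernel whose
supremum norm decays like $1/t$. Integrating this decay loses a factor $\log t$.
However, the kernel is concentrated near a light cone, and the cone passes any
bounded region only once. We use this to bound the memory term uniformly in time
(Lemma \ref{l:kernel}).

The weak-coupling limit can then be restarted at an arbitrary time, however late. We
take that limit by compactness, so no small divisor has to be estimated. The same
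argument applies to the normalized difference of two solutions, and yields the
instability of excited states.

\subsection{Main results}

\begin{assumption}\label{ass}
Throughout the paper:
\begin{itemize}
\item[\textbf{(H1)}] $V$ is smooth and real, and $V(x)\ge c_0|x|^\alpha-C_0$ for some $\alpha,c_0,C_0>0$.
\item[\textbf{(H2)}] $v\in W^{1,\infty}(\R^3)$ and $w\in W^{3,1}(\R^3)$ are real and even.
\end{itemize}
\end{assumption}

Adding a constant to $V$ does not change $F^\eta$, so we may assume $V\ge1$. Let $Y$
be the form domain of $H$, with norm $\|H^{1/2}\phi\|$. It embeds compactly in
$L^2$. Define
\begin{gather*}
X=\{(\phi,u)\in Y\times H^{1/2}:\|\phi\|=1\},\\
\cB_\Lambda=\{(\phi,u)\in X:\|\phi\|_Y+\|u\|_{H^{1/2}}<\Lambda\}.
\end{gather*}

\begin{theorem}[Weak-coupling limit in an arbitrary trap]\label{t:limit}
Let $(\phi_0,u_0)\in X$. Equation \eqref{cascade} has a unique solution
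$F\in C^1([0,\infty);Y)$. Its mass is constant and $\|F(T)\|_Y$ is non-increasing. For
every $T_0>0$,
\begin{gather}
\lim_{\eta\to0}\ \sup_{0\le T\le T_0}\|F^\eta(T)-F(T)\|_Y=0,\label{conv}\\
\limsup_{\eta\to0}\ \sup_{T\ge T_0}\|F^\eta(T)\|_Y\le\|F(T_0)\|_Y.\label{noheat}
\end{gather}
\end{theorem}

For condensation we use three spectral conditions of increasing strength. None of
them is quantitative, and the first two allow degenerate eigenvalues.
\begin{itemize}
\item[\textbf{(S1)}] Level $0$ is non-resonant, and $\Gamma_{E_j-E_0}(\chi_0\psi)>0$ for all
$j\ge1$ and all nonzero $\psi\in\operatorname{Ran}P_j$.
\item[\textbf{(S2)}] (S1) holds and every level is non-resonant.
\item[\textbf{(S3)}] (S2) holds, each $E_k$ is simple with real normalized eigenfunction
$\chi_k$, and $\Gamma_{jk}:=\Gamma_{E_j-E_k}(\chi_j\chi_k)>0$ for $j\ne k$.
\end{itemize}
Let $d(\phi,\psi)=\min_{\theta\in\R}\|\phi-e^{i\theta}\psi\|$, and define $d_Y$ in the same
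way with the norm of $Y$.

\begin{theorem}[Convergence for all times and permanent condensation]\label{t:bec}
Assume \emph{(S1)}. Let $(\phi_0,u_0)\in X$ and $\ip{\chi_0,\phi_0}\ne0$. Then
$p_0(F(T))$ is non-decreasing and tends to $1$, and
\begin{gather}
\lim_{\eta\to0}\ \sup_{0\le T<\infty}d\big(F^\eta(T),F(T)\big)=0,\label{all}\\
\lim_{(\eta,T)\to(0,\infty)}\ \sup_{t\ge T/\eta^2}d(\phi_t,\chi_0)=0.\label{perm}
\end{gather}
No relation between $\eta$ and $T$ is imposed in \eqref{perm}. Under \emph{(S2)}, both
limits hold with $d_Y$ in place of $d$.
\end{theorem}

In the next theorem the coupling is fixed, its size is chosen before the datum, and
no overlap with the ground state is assumed.

\begin{theorem}[Ground state selection at fixed coupling]\label{t:select}
Assume \emph{(S3)}. For all $\Lambda>0$ and $0<\eps<\frac12$ there are $\eta_0>0$ and
$N_0<\infty$ such that the following holds for each $\eta\in(0,\eta_0]$.
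\begin{enumerate}
\item For every datum in $\cB_\Lambda$, one has $\max_kp_k(\phi_t)>1-\eps$ for all $t\ge0$
outside at most $N_0$ intervals of length $\eta^{-2}$. In particular, there is a unique
level $k_\infty$ with $p_{k_\infty}(\phi_t)>1-\eps$ for all large $t$.
\item The data with $k_\infty=0$ form an open and dense subset of $\cB_\Lambda$.
\end{enumerate}
\end{theorem}

The spectral conditions can be verified, and non-resonance cannot be dropped from
Theorem \ref{t:bec}.

\begin{proposition}\label{p:spec}
Suppose that $\widehat w$ has no zeros.
\begin{enumerate}
\item For every $V$ as in \emph{(H1)}, the potential $V+U$ satisfies \emph{(S3)} for a
residual set of $U$ in the real Schwartz space.
\item The trap $|x|^2-s\,e^{-\pi|x|^2}$ satisfies \emph{(S2)} for all but countably many $s\in\R$.
\item The trap $|x|^2$ satisfies the positivity condition in \emph{(S1)}. Nevertheless, if
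$v$ and $w$ are radial, \eqref{cascade} has a solution of mass one with $p_0(F(0))>0$ and
$p_1(F(T))\to1$.
\end{enumerate}
\end{proposition}

\begin{remark}
Assumption 1 of \cite{CM1}, with its Diophantine condition deleted, implies \emph{(H1)},
\emph{(H2)} and \emph{(S3)}. All three theorems therefore apply in that setting. Theorems
1.2 and 1.4 of \cite{CM1} give convergence in $L^2$, for $u_0\in W^{3,1}$ and
$T\le C\log(1/\eta)$. Rationally dependent spectra, left open in \cite[Remark 1.5]{CM1},
are treated here by Theorems \ref{t:limit} and \ref{t:bec} and Proposition \ref{p:spec}(3).
\end{remark}

\begin{remark}
Our arguments give no rates. They do not control the overall phase, or the accuracy of
the cascade when $P_0\phi_0=0$, up to logarithmic times; \cite{CM1} does this using the
Diophantine condition. Theorem \ref{t:select} confines solutions to a neighborhood of an
eigenstate that shrinks as $\eta\to0$. We do not prove convergence to an exact stationary
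state of \eqref{sys} at fixed $\eta$.
\end{remark}

\subsection{Further background}

\subsubsection{Mixed states}
In \cite{CM2}, Chen and Mezher obtain mixtures
$\gamma^\eta_t=\int|\phi_t\rangle\langle\phi_t|\,d\mu(\phi_0)$ of solutions of \eqref{sys}
from the many-body dynamics. They prove condensation under the hypotheses of \cite{CM1},
taking first $\eta\to0$ and then $T\to\infty$. Assume only (S1), and that
$P_0\phi_0\ne0$ for $\mu$-almost every $\phi_0$. Since
$\||\phi\rangle\langle\phi|-P_0\|_{\rm tr}\le2d(\phi,\chi_0)$, \eqref{perm} and dominated
convergence give
\[
\lim_{(\eta,T)\to(0,\infty)}\ \sup_{t\ge T/\eta^2}\|\gamma_t^\eta-P_0\|_{\rm tr}=0 .
\]
These two limits may thus be taken jointly.

\subsubsection{Radiation damping}
The decay of an atom through its own classical field was studied by Crisp and Jaynes
\cite{CJ}. Ground state selection is known for small solutions of nonlinear Schr\"odinger
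equations with finitely many bound states \cite{SW,TY,CuM}, where mass escapes to infinity.
Relaxation of a confined classical particle coupled to a wave field is proved in
\cite{KSK}. For the Maxwell--Schr\"odinger system, attraction of all finite energy
solutions to stationary orbits is a conjecture; see \cite{CKK}. Theorem \ref{t:select}(1)
is an approximate statement of this kind for \eqref{sys}.

\subsubsection{Averaging}
Resonant averaging without small divisor conditions goes back to Krylov and Bogolyubov.
For weakly nonlinear PDEs without memory, see Huang, Kuksin and Maiocchi \cite{HKM}. It is
also classical that an attractor of the averaged equation extends the approximation to
all times; see \cite{SVM}, and \cite{HK} for a stochastic version. We use both ideas.
Section \ref{s:select} adapts two further standard devices, Lyapunov functions along
pseudo-orbits \cite{Con} and invariant cones \cite{BJ}. The monotonicity of $p_0$ and of
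the spectral tails, used in Section \ref{s:cascade}, was found in \cite{CM1} for the
diagonal cascade.

\subsection{Organization of the paper}
Section \ref{s:mf} eliminates the field and defines the averaged nonlinearity. Section
\ref{s:cascade} analyzes the cascade. Theorems \ref{t:limit} and \ref{t:bec} are proved in
Section \ref{s:conv}, and Theorem \ref{t:select} in Section \ref{s:select}. Two lemmas
used there are proved in Section \ref{s:rem}. Appendix \ref{a:decay} contains the decay
estimates, and Appendix \ref{a:spec} proves Proposition \ref{p:spec}.

\section{Analysis of the mean field equations}\label{s:mf}

Constants $C$ may depend on $V,v,w$ and $\Lambda$, but not on $\eta$ or on time.

\subsection{Well-posedness and conservation laws}
By (H2), $|\widehat w(\xi)|\le C\ip\xi^{-3}$, so $w\in H^1\cap\dot H^{-1/2}$.
Multiplication by a $W^{1,\infty}$ function is bounded on $Y$. The nonlinearity in
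\eqref{sys} is therefore Lipschitz on bounded subsets of $Y\times H^{1/2}$, and the
standard local theory applies, as in \cite[Section 2]{CM1}. With $\rho_t=|\phi_t|^2$, the
mass and the energy
\[
\|\phi_t\|_Y^2+\|u_t\|_\Hh^2+\tfrac12\eta^2\ip{\rho_t,v*\rho_t}+2\eta\re\ip{u_t,w*\rho_t}
\]
are conserved. Since $|\ip{u_t,w*\rho_t}|\le\|u_t\|_\Hh\|w\|_{\dot H^{-1/2}}$, there is
$\Lambda'=\Lambda'(\Lambda)$ such that, for data in $\cB_\Lambda$ and all $t$,
\begin{gather}
\|\phi_t\|_Y+\|u_t\|_\Hh\le\Lambda',\label{apriori}\\
\|\phi_t\|_Y^2+\|u_t\|_\Hh^2=\|\phi_0\|_Y^2+\|u_0\|_\Hh^2+O(\eta).\label{balance}
\end{gather}
Also, $\|u_t\|$ grows at most linearly. Solutions thus exist for all $t\in\R$, and each
time-$t$ map is a homeomorphism of the complete metric space $X$.

\subsection{Elimination of the field}
Let $K_\sigma=\sin(\sigma|\nabla|)(w*w)$. For a time-dependent density $g_t$, define
\[
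\cW[g](t)=v*g_t-2\int_0^\infty K_\sigma*g_{t-\sigma}\,d\sigma,\qquad
\widetilde\cW[g](t)=2\int_0^\infty(\partial_\sigma K_\sigma)*g_{t-\sigma}\,d\sigma .
\]
From now on we consider solutions for $t\ge0$ and set $\phi_t=0$ for $t<0$. Duhamel's
formula for $u$ gives, for $t\ge0$,
\begin{equation}\label{memory}
i\partial_t\phi_t=\big(H+\eta f_t+\eta^2\cW[\rho](t)\big)\phi_t,\qquad
f_t=2\re\big(w*e^{-it|\nabla|}u_0\big).
\end{equation}

Fix $\kappa=\min\{\alpha/2,1\}$ and let $\|g\|_*=\int\ip x^\kappa|g|\,dx$. By (H1),
\begin{equation}\label{moment}
\|\ip x^\kappa A\|\le C\|A\|_Y,\qquad \|\ov AB\|_*\le C\|A\|_Y\|B\|.
\end{equation}
For a kernel $G_t(x)$, put $G^*(t,x)=\sup_y\ip y^{-\kappa}|G_t(x-y)|$. Then
\begin{equation}\label{star}
|G_t*g(x)|\le G^*(t,x)\|g\|_*,\qquad
|\ip{g_1,G_t*g_2}|\le CG^*(t,0)\|g_1\|_*\|g_2\|_* .
\end{equation}
The next two lemmas are proved in Appendix \ref{a:decay}.

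\begin{lemma}[Integrable memory]\label{l:kernel}
Let $\psi\in W^{4,1}$, $m\in\{0,1\}$ and $G_t=|\nabla|^{-m}e^{\pm it|\nabla|}\psi$. Then
$\sup_x\int_\R G^*(t,x)\,dt\le C\|\psi\|_{W^{4,1}}$.
\end{lemma}

\begin{lemma}[Free field]\label{l:free}
The function $\beta(t)=\sup_x\ip x^{-\kappa}|f_t(x)|$ satisfies $\|\beta\|_{L^2(\R)}\le C\|u_0\|$.
\end{lemma}

Since $w*w\in W^{6,1}$ and $|\nabla|=|\nabla|^{-1}(-\Delta)$, Lemma \ref{l:kernel} applies to
$K$, $\nabla K$ and $\partial_\sigma K$. Hence
\begin{equation}\label{Wbound}
\|\cW[g](t)\|_{W^{1,\infty}}+\|\widetilde\cW[g](t)\|_{L^\infty}\le C\sup_{s\le t}\|g_s\|_* .
\end{equation}

A \emph{window} is a closed interval $I\subset[0,\infty)$ of length $\eta^{-2}$. It is
\emph{$\delta$-quiet} for a solution if $\eta\le\delta$ and $\eta\int_I\beta\le\delta$. By
Cauchy--Schwarz,
\begin{equation}\label{quiet1}
\eta\int_I\beta\le\|\beta\|_{L^2(I)} .
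\end{equation}
In the same way, $\eta\int_I\beta\le\eta L^{1/2}\|\beta\|_{L^2(\R)}+\|\beta\|_{L^2(L,\infty)}$
for every $L>0$. So for fixed $u_0$,
\begin{equation}\label{quiet2}
\lim_{\eta\to0}\ \sup_I\ \eta\int_I\beta=0 .
\end{equation}

\subsection{Lamb shift, Fermi Golden Rule and the averaged potential}\label{s:FGR}
For $\|g\|_*<\infty$ and $\nu\in\R$, define
\[
\cK_\nu g=v*g-2\int_0^\infty e^{i\sigma\nu}K_\sigma*g\,d\sigma .
\]
The integral converges absolutely at each $x$, and $\cK_{-\nu}\ov g=\ov{\cK_\nu g}$. Insert
a factor $e^{-\epsilon\sigma}$ and use
\[
2\int_0^\infty e^{i\sigma\nu-\epsilon\sigma}\sin(\sigma r)\,d\sigma
=\frac1{r-\nu-i\epsilon}+\frac1{r+\nu+i\epsilon}.
\]
Letting $\epsilon\downarrow0$ gives \eqref{Kformal}. The imaginary part of the right side
is a difference of Poisson kernels. So if $\nu\ne0$ and $\ov{\widehat g_1}\widehat g_2$ is real,
\begin{equation}\label{FGR}
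\im\ip{g_1,\cK_\nu g_2}=-\frac{\sgn\nu}{8\pi^2}\int_{|\xi|=|\nu|}
|\widehat w|^2\,\ov{\widehat g_1}\widehat g_2\,dS .
\end{equation}
In particular $\im\ip{g,\cK_\nu g}=-\sgn(\nu)\Gamma_\nu(g)$. We also note that
\begin{equation}\label{Gbound}
\Gamma_\nu(\ov g)=\Gamma_\nu(g)\le C\ip\nu^{-4}\|g\|_{L^1}^2 .
\end{equation}

Let $A,B\in L^2$, with at least one of them in $Y$. Put
\[
\rho^{A,B}_t=\ov{e^{-itH}A}\;e^{-itH}B,\qquad
\cN_t(A,B)=e^{itH}\,\cW[\rho^{A,B}](t)\,e^{-itH}.
\]
Then $\cN_t(A,B)^*=\cN_t(B,A)$. By \eqref{moment} and \eqref{Wbound},
\begin{equation}\label{Nbound}
\|\cN_t(A,B)\|_{L^2\to L^2}+\|\cN_t(A,B)\|_{Y\to Y}
\le C\min\{\|A\|_Y\|B\|,\ \|A\|\|B\|_Y\}.
\end{equation}
If $A\in\operatorname{Ran}P_j$ and $B\in\operatorname{Ran}P_k$, then
\begin{equation}\label{phase}
P_m\cN_t(A,B)P_l=e^{it(E_m+E_j-E_k-E_l)}P_m\,\cK_{E_k-E_j}(\ov AB)\,P_l .
\end{equation}
Finite sums of eigenfunctions are dense in $L^2$ and in $Y$. Therefore
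\[
\cM(A,B)=\lim_{L\to\infty}\frac1L\int_0^L\cN_t(A,B)\,dt
\]
exists in the weak operator topology and obeys \eqref{Nbound}. The operator $\cM(A,A)$ is
self-adjoint on $L^2$. Using $\widetilde\cW$ instead of $\cW$ defines
$\widetilde\cM(A,B)$, with the same bound on $L^2$.

By definition, \eqref{cascade} means
\begin{equation}\label{cascade2}
i\partial_TF=\cM(F,F)F .
\end{equation}
By \eqref{Nbound} and \eqref{phase}, the series in \eqref{cascade}, truncated to
$j,k,l\le N$, converges to $P_m\cM(F,F)F$ as $N\to\infty$.

\section{The effective cascade and its condensation}\label{s:cascade}

\begin{proposition}\label{p:cascade}
For every $F(0)\in Y$, equation \eqref{cascade2} has a solution $F\in C^1([0,\infty);Y)$.
It is unique among functions that are continuous in $L^2$, are locally bounded in $Y$, and
solve the integrated equation. The mass $\|F\|$ is constant, and
\begin{equation}\label{dissip}
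\partial_T\|F\|_Y^2=-\ip{F,\widetilde\cM(F,F)F}\le0 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{Nbound}, the vector field is a bounded cubic map on $Y$. This gives local
existence. Writing $\cM(A,A)-\cM(B,B)=\cM(A,A-B)+\cM(A-B,B)$, we get
\[
\|\cM(A,A)A-\cM(B,B)B\|\le C(\|A\|_Y+\|B\|_Y)^2\|A-B\|,
\]
which gives uniqueness. Mass is conserved because $\cM(F,F)$ is self-adjoint. Both
\eqref{dissip} and global existence now follow from the identity
\begin{equation}\label{Did}
-2\im\ip{A,\cM(A,A)A}_Y=\ip{A,\widetilde\cM(A,A)A}\ge0 .
\end{equation}

Both sides of \eqref{Did} are continuous on $Y$, so let $A$ be a finite sum of
eigenfunctions. Then $\rho:=\rho^{A,A}=\sum_\nu e^{-it\nu}g_\nu$ is a finite sum with
$g_{-\nu}=\ov{g_\nu}$, and $\cW[\rho]=\sum_\nu e^{-it\nu}\cK_\nu g_\nu$. Since
\[
-2\im\ip{A,\cN_t(A,A)A}_Y=\int\cW[\rho]\,\partial_t\rho\,dx,
\]
taking the time mean and using \eqref{FGR} shows that the left side of \eqref{Did} equals
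\[
\sum_\nu i\nu\ip{g_\nu,\cK_\nu g_\nu}=2\sum_{\nu>0}\nu\,\Gamma_\nu(g_\nu)\ge0 .
\]
An integration by parts in $\sigma$ gives
$\widetilde\cW[\rho]=\sum_\nu e^{-it\nu}i\nu(\cK_\nu g_\nu-v*g_\nu)$. In the time mean of
$\int\widetilde\cW[\rho]\rho\,dx$, the terms containing $v$ cancel between $\nu$ and
$-\nu$. The same sum remains.
\end{proof}

\begin{proposition}\label{p:cond}
Let $F$ solve \eqref{cascade2} with $\|F\|=1$ and $\|F\|_Y\le\Lambda'$, and write $p_k=p_k(F(T))$.
\begin{enumerate}
\item Under \emph{(S1)}, $p_0$ is non-decreasing. For each $\eps>0$ there is
$c=c(\eps,\Lambda')>0$ such that $\partial_Tp_0\ge c\,p_0$ whenever $p_0\le1-\eps$. Hence
$p_0\to1$ if $p_0(0)>0$.
\item Under \emph{(S2)}, the tails $\tau_N=\sum_{j>N}p_j$ satisfy
\begin{equation}\label{tails}
\partial_T\tau_N=-2\sum_{m\le N<j}\Gamma_{E_j-E_m}(\ov{F_j}F_m)\le0 .
\end{equation}
If $p_0(0)>0$, then $\|F(T)\|_Y^2\to E_0$.
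\end{enumerate}
\end{proposition}

\begin{proof}
Let $m$ be non-resonant. In \eqref{cascade}, either $(k,l)=(j,m)$, or $(k,l)=(m,j)$ with
$j\ne m$. Paired with $F_m$, a term of the first kind gives the real number
$\int|F_m|^2\cK_0(|F_j|^2)$. A term of the second kind gives $\ip{g,\cK_{E_m-E_j}g}$ with
$g=\ov{F_j}F_m$. By \eqref{FGR},
\begin{equation}\label{pm}
\partial_Tp_m=2\sum_{j\ne m}\sgn(j-m)\,\Gamma_{E_j-E_m}(\ov{F_j}F_m).
\end{equation}
The series converges absolutely by \eqref{Gbound}.

(1) Eigenspaces are finite-dimensional. So (S1) and \eqref{pm} give
$\partial_Tp_0\ge2p_0\sum_{j\ge1}\gamma_jp_j$ with constants $\gamma_j>0$. Choose $N\ge1$
with $\Lambda'^2/E_{N+1}\le\eps/2$, so that $\tau_N\le\eps/2$. If $p_0\le1-\eps$, then
$\sum_{1\le j\le N}p_j\ge\eps/2$. We may take $c=\eps\min_{1\le j\le N}\gamma_j$.

(2) Sum \eqref{pm} over $m\le N$. The terms with $j\le N$ cancel, and \eqref{tails} follows.
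If $p_0(0)>0$, each $\tau_N$ decreases to zero by (1). Now apply dominated convergence to
$\|F\|_Y^2=E_0+\sum_{N\ge0}(E_{N+1}-E_N)\tau_N$.
\end{proof}

\section{Convergence analysis: the limit for all times}\label{s:conv}

\subsection{Restarting the weak-coupling limit}
Fix $T_0>0$ and a sequence $\eta_n\to0$. Consider uniformly bounded measurable paths
$a^n:(-\infty,T_0/\eta_n^2]\to L^2$. We say that $(a^n)$ has \emph{profile}
$A:[0,T_0]\to L^2$ if, for every $k$, the function $P_kA$ is continuous and
\[
P_k\,e^{iTH/\eta_n^2}a^n(T/\eta_n^2)\longrightarrow P_kA(T)\quad\text{uniformly on }[0,T_0].
\]
We call $(a^n)$ \emph{tight} if it is uniformly bounded in $Y$. In that case $A$ is bounded
in $Y$, and the convergence holds in $L^2$ without the projection $P_k$. At negative times
we require only the bounds.

\begin{lemma}[Averaging with memory]\label{l:avg}
Let $(a_i^n)$ have profiles $A_i$ for $i=1,\dots,4$. Suppose that one of $(a_1^n),(a_2^n)$
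is tight, and that one of $(a_3^n),(a_4^n)$ is tight. Then, uniformly for $T\in[0,T_0]$,
\[
\eta_n^2\int_0^{T/\eta_n^2}\big\langle a_4^n,\cW[\ov{a_1^n}a_2^n]\,a_3^n\big\rangle\,dt
\longrightarrow\int_0^T\ip{A_4,\cM(A_1,A_2)A_3}\,dS .
\]
If all four are tight, the same holds for $\widetilde\cW$ and $\widetilde\cM$.
\end{lemma}

The proof is in Section \ref{s:rem}.

\begin{proposition}\label{p:restart}
Let $\phi^n$ be solutions with couplings $\eta_n\to0$ and data in $\cB_\Lambda$. Let
$t_n\ge0$ be any times with $\eta_n\int_{t_n}^{t_n+T_0/\eta_n^2}\beta_n\to0$. Then a
subsequence of
\[
F^n(T)=e^{iTH/\eta_n^2}\phi^n_{t_n+T/\eta_n^2}
\]
converges in $C([0,T_0];L^2)$ to a solution $F$ of \eqref{cascade2} with $\|F\|=1$ and
$\|F\|_Y\le\Lambda'$.
\end{proposition}

\begin{proof}
By \eqref{apriori}, the $F^n$ take values in a fixed compact subset of $L^2$. By
\eqref{memory}, \eqref{moment} and \eqref{Wbound},
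\[
\|F^n(T)-F^n(T')\|\le C|T-T'|+o(1).
\]
The Arzel\`a--Ascoli argument gives a uniformly convergent subsequence. Its limit $F$ is the
profile of the tight paths $t\mapsto\phi^n_{t_n+t}$.

Test the Duhamel form of \eqref{memory} against an eigenfunction $\chi$. The term containing
$f$ tends to zero. Apply Lemma \ref{l:avg} with $a_4^n(t)=e^{-itH}\chi$ and the other three
paths equal to $\phi^n_{t_n+t}$. We obtain
\[
\ip{\chi,F(T)-F(0)}=-i\int_0^T\ip{\chi,\cM(F,F)F}\,dS .
\]
So $F$ is the solution given by Proposition \ref{p:cascade}.
\end{proof}

\subsection{Convergence in the energy norm}
The radiation emitted between times $s$ and $t$ is
\[
R(s,t)=-i\eta\int_s^te^{i\tau|\nabla|}\,w*\rho_\tau\,d\tau,
\qquad\text{so that}\qquad e^{it|\nabla|}u_t=u_0+R(0,t).
\]
The following lemma is also proved in Section \ref{s:rem}.

\begin{lemma}\label{l:cross}
Fix a datum in $X$ and $T_0>0$, and let $t_1=T_0/\eta^2$. As $\eta\to0$,
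\[
\sup_{t\ge0}|\ip{u_0,R(0,t)}_\Hh|\to0,\qquad
\sup_{t\ge t_1}|\ip{R(0,t_1),R(t_1,t)}_\Hh|\to0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:limit}]
The assertions about $F$ alone are Proposition \ref{p:cascade}. By \eqref{quiet2},
Proposition \ref{p:restart} with $t_n=0$, and uniqueness, $F^\eta\to F$ in $C([0,T_0];L^2)$.

By \eqref{balance} and Lemma \ref{l:cross}, uniformly in $t\ge0$,
\begin{equation}\label{loss}
\|\phi_t\|_Y^2=\|\phi_0\|_Y^2-\|R(0,t)\|_\Hh^2+o(1).
\end{equation}
Expanding the square and using
$\partial_\sigma K_\sigma=|\nabla|\cos(\sigma|\nabla|)(w*w)$, we find
\[
\|R(0,t)\|_\Hh^2=\eta^2\int_0^t\ip{\phi_\tau,\widetilde\cW[\rho](\tau)\phi_\tau}\,d\tau .
\]
Lemma \ref{l:avg} and \eqref{dissip} now show that $\|F^\eta(T)\|_Y\to\|F(T)\|_Y$ uniformly
on $[0,T_0]$. If $\eta_n\to0$ and $T_n\to T$ in $[0,T_0]$, then $F^{\eta_n}(T_n)$ converges
to $F(T)$ weakly in $Y$, and the norms converge. The convergence is therefore strong. This
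proves \eqref{conv}.

For $t\ge t_1=T_0/\eta^2$, Lemma \ref{l:cross} gives
$\|R(0,t)\|_\Hh^2\ge\|R(0,t_1)\|_\Hh^2-o(1)$ uniformly in $t$. By \eqref{loss},
$\|\phi_t\|_Y^2\le\|\phi_{t_1}\|_Y^2+o(1)$. This proves \eqref{noheat}.
\end{proof}

\subsection{Persistence of the condensate}

\begin{lemma}\label{l:trap}
Assume \emph{(S1)}. For $\Lambda>0$ and $0<\eps<\frac12$ there is $\delta>0$ with the
following property. Suppose a solution has its datum in $\cB_\Lambda$, all windows in
$[t_*,\infty)$ are $\delta$-quiet, and $p_0(\phi_{t_*})\ge1-\eps$. Then
$p_0(\phi_t)\ge1-2\eps$ for all $t\ge t_*$.
\end{lemma}

\begin{proof}
By induction over consecutive windows, it suffices to prove the following for small
$\delta$. If $p_0\ge1-\eps$ at the start of a $\delta$-quiet window, then $p_0\ge1-2\eps$
throughout the window and $p_0\ge1-\eps$ at its end.

Suppose there are counterexamples with $\delta_n\to0$, and apply Proposition
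\ref{p:restart} with $T_0=1$. The limit has $p_0(F(0))\ge1-\eps$. By Proposition
\ref{p:cond}(1), $p_0(F)\ge1-\eps$ on $[0,1]$ and $p_0(F(1))>1-\eps$. Uniform convergence
gives a contradiction for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bec}]
The statement about $p_0(F)$ is Proposition \ref{p:cond}(1). Given $\eps\in(0,\frac12)$,
choose $T_0$ with $p_0(F(T_0))>1-\eps$. For small $\eta$, \eqref{conv} and \eqref{quiet2}
allow us to apply Lemma \ref{l:trap} at $t_*=T_0/\eta^2$. Unit vectors satisfy
$d(\phi,\chi_0)^2\le2(1-p_0(\phi))$. Hence
\[
d(F^\eta(T),\chi_0)\le2\sqrt\eps,\qquad d(F(T),\chi_0)\le2\sqrt\eps\qquad(T\ge T_0).
\]
Since $d(\phi_t,\chi_0)=d(F^\eta(\eta^2t),\chi_0)$, this proves \eqref{perm}. Together with
\eqref{conv} on $[0,T_0]$, it proves \eqref{all}.

Now assume (S2). Unit vectors satisfy $(E_1-E_0)(1-p_0(\phi))\le\|\phi\|_Y^2-E_0$, and so
\[
d_Y(\phi,\chi_0)^2=\|\phi\|_Y^2+E_0-2E_0\sqrt{p_0(\phi)}\le C\big(\|\phi\|_Y^2-E_0\big).
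\]
By Proposition \ref{p:cond}(2) we can choose $T_0$ with $\|F(T_0)\|_Y^2<E_0+\eps$. By
\eqref{noheat}, for small $\eta$ both $F^\eta(T)$ and $F(T)$ are within $C\sqrt\eps$ of
$\chi_0$ in $d_Y$ for all $T\ge T_0$. We conclude as before.
\end{proof}

\section{Ground state selection at fixed coupling}\label{s:select}

In this section (S3) holds, and all solutions have data in $\cB_\Lambda$.

\subsection{Every solution settles near one level}

\begin{proof}[Proof of Theorem \ref{t:select}(1)]
Let $b_k=1-2^{-k}$. For unit vectors put
\[
\mathfrak m(\phi)=1-\max_kp_k(\phi),\qquad
\Phi(\phi)=\sum_kb_kp_k(\phi)=\sum_{N\ge0}2^{-N-1}\sum_{k>N}p_k(\phi).
\]
Both functions are Lipschitz in $L^2$ and invariant under $e^{itH}$. If a solution $F$ of
the cascade has $\mathfrak m(F(T))>0$ for some $T\in[0,1]$, then two levels are occupied at
that time. By \eqref{tails} and (S3), $\Phi(F(1))<\Phi(F(0))$.

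Consequently, for every $r>0$ there is $\delta(r)>0$ such that, on every $\delta(r)$-quiet
window $[t_1,t_2]$,
\begin{equation}\label{drop}
\max_{[t_1,t_2]}\mathfrak m(\phi_t)\ge r
\quad\Longrightarrow\quad\Phi(\phi_{t_2})\le\Phi(\phi_{t_1})-\delta(r).
\end{equation}
Indeed, otherwise Proposition \ref{p:restart} would give a solution $F$ with
$\max_{[0,1]}\mathfrak m(F)\ge r$ and $\Phi(F(1))\ge\Phi(F(0))$.

Near an eigenstate $\Phi$ may increase slightly, so we flatten it there. Choose
$r\in(0,\eps)$ so that $\mathcal U=\bigcup_k[b_k-r,b_k+r]$ has Lebesgue measure at most
$\delta(\eps)/2$. This is possible because $b_k$ converges. Put
\[
\Theta(\phi)=\big|[0,\Phi(\phi)]\setminus\mathcal U\big|\in[0,1],\qquad
\delta=\min\{\delta(\eps),\delta(r)\}.
\]
Compare the values of $\Theta$ at the two ends of a $\delta$-quiet window.
\begin{itemize}
\item If $\max\mathfrak m<r$, continuity gives a single $k$ with $p_k>1-r$ throughout. Then
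$|\Phi-b_k|\le r$, and $\Theta$ is constant.
\item If $\max\mathfrak m\ge r$, then $\Theta$ does not increase, by \eqref{drop}.
\item If $\max\mathfrak m\ge\eps$, then $\Theta$ falls by at least $\delta(\eps)/2$.
\end{itemize}

Let $\eta\le\delta$, and divide $[0,\infty)$ into consecutive windows. By \eqref{quiet1} and
Lemma \ref{l:free}, at most $N_1=C\Lambda^2\delta^{-2}$ of them fail to be $\delta$-quiet.
Across each of those, $\Theta$ rises by at most $1$. The number of windows with
$\max\mathfrak m\ge\eps$ is therefore at most
\[
N_0=N_1+2(N_1+1)/\delta(\eps).
\]
After the last of them, the index $k$ with $p_k>1-\eps>\frac12$ is constant by continuity.
\end{proof}

\subsection{Instability of excited levels}
Fix $k\ge1$, and put $\Pi=\sum_{j<k}P_j$, $\Pi^\perp=1-\Pi$ and
$\gamma=\min_{j<k}\Gamma_{jk}>0$. Consider two solutions $(\phi,u)$ and $(\phi',u')$ with the
same $\eta$, such that $u_{t_0}=u'_{t_0}$ at some time $t_0\ge0$. Define
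\[
\zeta_t=\mathbf 1_{t\ge t_0}(\phi'_t-\phi_t),\qquad
q_t=\re\big(\ov{(\phi_t+\phi'_t)}\,\zeta_t\big)=\mathbf 1_{t\ge t_0}(\rho'_t-\rho_t).
\]
Apply Duhamel's formula to $u'-u$, starting at $t_0$. For $t\ge t_0$ this gives
\begin{equation}\label{diff}
i\partial_t\zeta=\big(H+\eta f+\eta^2\cW[\rho]\big)\zeta+\eta^2\cW[q]\phi',
\end{equation}
where $f$ and $\rho$ belong to the unprimed solution. The potentials are real, so
\begin{equation}\label{diffnorm}
\partial_t\|\zeta\|^2=2\eta^2\im\ip{\zeta,\cW[q]\phi'} .
\end{equation}
We say that the \emph{cone condition} holds at time $\tau\ge t_0$ if
\[
\Pi\zeta_\tau\ne0,\qquad\|\Pi^\perp\zeta_\tau\|\le\|\Pi\zeta_\tau\|,\qquad
\sup_{t\le\tau}\|\zeta_t\|\le2\|\Pi\zeta_\tau\| .
\]
The last inequality controls the memory.

\begin{lemma}\label{l:cone}
There is $\delta_k=\delta_k(\Lambda)>0$ with the following property. Let
$[t_1,t_2]\subset[t_0,\infty)$ be a $\delta_k$-quiet window for $(\phi,u)$. Suppose that
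$p_k(\phi_{t_1}),p_k(\phi'_{t_1})\ge1-\delta_k$, and that the cone condition holds at $t_1$.
Then it holds at $t_2$, and $\|\Pi\zeta_{t_2}\|\ge e^{\gamma/2}\|\Pi\zeta_{t_1}\|$.
\end{lemma}

\begin{proof}
Suppose there is a sequence of counterexamples in which the constant $\delta_k$ is replaced
by $1/n$. We suppress the index $n$ on $\eta$, on the times and on the solutions. Put
\[
s_n=\|\Pi\zeta_{t_1}\|\le2n^{-1/2},\qquad z^n(t)=s_n^{-1}\zeta_{t_1+t},\qquad
Z^n(T)=e^{iTH/\eta^2}z^n(T/\eta^2).
\]

\emph{Compactness.} We have $\|z^n(t)\|\le2$ for $t\le0$. By \eqref{diffnorm},
\eqref{moment} and \eqref{Wbound},
\[
\partial_t\|z^n(t)\|^2\le C\eta^2\sup_{s\le t}\|z^n(s)\|^2\qquad(t\ge0).
\]
Gronwall's inequality gives $\|z^n(t)\|\le C$ for all $t\le\eta^{-2}$. In particular,
$\|\phi'-\phi\|\le Cs_n\to0$ on the window.

By Proposition \ref{p:restart}, along a subsequence the tight paths $\phi_{t_1+\cdot}$ and
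$\phi'_{t_1+\cdot}$ have a common profile $F$ on $[0,1]$. It solves the cascade, and
$p_k(F(0))=1$. By \eqref{phase}, $\cM(\chi_k,\chi_k)$ is diagonal in the basis $(\chi_j)$,
with real entries $\mu_j$. By uniqueness, $F(T)=c(T)\chi_k$ with $|c|=1$.

Since $|\ip{\chi_j,fz^n}|\le C\beta\|\chi_j\|_Y$, equation \eqref{diff} gives
\[
|\ip{\chi_j,Z^n(T)-Z^n(T')}|\le C|T-T'|+o(1)\qquad\text{for each }j.
\]
A diagonal subsequence of $(z^n)$ therefore has a profile $Z=\sum_jZ_j\chi_j$. The two
solutions have equal mass, so $\re\ip{\phi+\phi',\zeta}=0$. In the limit,
$\re(\ov cZ_k)=0$.

\emph{The limit equation.} Put $\mathcal LZ=(\cM(F,Z)+\cM(Z,F))F$. Apply Lemma \ref{l:avg}
to \eqref{diff}, tested against eigenfunctions, and to \eqref{diffnorm}. In each term, $z^n$
is paired with a tight path, as the lemma requires. We obtain
\begin{gather}
i\partial_TZ_j=\mu_jZ_j+(\mathcal LZ)_j,\label{lin1}\\
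\|Z^n(T)\|^2-\|Z^n(0)\|^2\longrightarrow2\int_0^T\im\ip{Z,\mathcal LZ}\,dS,\label{lin2}
\end{gather}
the latter uniformly on $[0,1]$. Level $k$ is non-resonant, so $E_m+E_j=2E_k$ forces
$m=j=k$. Thus \eqref{phase} gives
\[
(\mathcal LZ)_j=\ip{\chi_j\chi_k,\cK_{E_j-E_k}(\chi_j\chi_k)}Z_j\quad(j\ne k),\qquad
(\mathcal LZ)_k=2\mu_k\re(\ov cZ_k)\,c=0 .
\]
By \eqref{FGR} and \eqref{lin1}, $|Z_j(T)|=e^{\Gamma_{jk}T}|Z_j(0)|$ for $j<k$. So
$\|\Pi Z(T)\|$ increases from $1$ to a value $\ell\ge e^\gamma$ at $T=1$. Moreover,
$\Pi Z^n\to\Pi Z$ uniformly. Subtracting these finitely many modes from \eqref{lin2} leaves
\[
\|\Pi^\perp Z^n(T)\|^2=\|\Pi^\perp Z^n(0)\|^2-2\int_0^T\sum_{j>k}\Gamma_{jk}|Z_j|^2\,dS+o(1)\le1+o(1).
\]

\emph{Conclusion.} We have shown that
\begin{gather*}
\|\Pi Z^n(1)\|\to\ell\ge e^\gamma,\qquad \limsup_n\|\Pi^\perp Z^n(1)\|\le1,\\
\limsup_n\sup_{t\le\eta^{-2}}\|z^n(t)\|\le\max\{2,\sqrt{1+\ell^2}\}<2\ell .
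\end{gather*}
Both conclusions of the lemma hold for large $n$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:select}(2)]
By \eqref{apriori}, $p_k>\frac12$ is possible only if $E_k\le2\Lambda'^2$. So
$k_\infty\le k_*$ for some $k_*=k_*(\Lambda)$. The index $k_\infty$ is the same for all
values of $\eps<\frac12$ for which it is defined. We may therefore decrease $\eps$, and
assume that $\eps<\frac13$ and $\eps\le\delta_k$ for $1\le k\le k_*$. Let $\delta$ be the
constant of Lemma \ref{l:trap}. Take $\eta_0$ small enough for part (1), and no larger than
$\delta,\delta_1,\dots,\delta_{k_*}$. Fix $\eta\le\eta_0$.

\emph{Openness.} Suppose $k_\infty=0$. Choose $t_*$ with $p_0(\phi_{t_*})>1-\eps$ and
$\|\beta\|_{L^2(t_*,\infty)}<\delta$. By continuity of the flow and Lemma \ref{l:free}, both
inequalities persist for nearby data. For these data, \eqref{quiet1} and Lemma \ref{l:trap}
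give $p_0(\phi_t)\ge1-2\eps>\eps$ for all $t\ge t_*$. Hence $k_\infty=0$.

\emph{Density.} The data with $k_\infty\ne0$ lie in the union of the relatively closed sets
\[
\mathcal C_{k,n}=\{(\phi_0,u_0)\in\cB_\Lambda:\ p_k(\phi_t)\ge1-\eps\text{ for all }t\ge n\},
\qquad1\le k\le k_*,\ n\in\mathbb N .
\]
By Baire's theorem, it suffices to show that each has empty interior.

Suppose $(\phi_0,u_0)$ is an interior point of $\mathcal C_{k,n}$. Choose $t_0\ge n$ with
$\|\beta\|_{L^2(t_0,\infty)}\le\delta_k$, and $\theta$ with
$\re\ip{\phi_{t_0},e^{i\theta}\chi_0}=0$. Define a second solution by
\[
\phi'_{t_0}=(1+s^2)^{-1/2}\big(\phi_{t_0}+se^{i\theta}\chi_0\big),\qquad u'_{t_0}=u_{t_0}.
\]
The time-$t_0$ map is a homeomorphism of $X$. So for small $s>0$, the initial datum of this
solution also lies in $\mathcal C_{k,n}$. Since $\zeta_{t_0}=se^{i\theta}\chi_0+O(s^2)$, the
cone condition holds at $t_0$ for small $s$. Lemma \ref{l:cone} then applies on all the
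consecutive windows after $t_0$, and gives
\[
\|\Pi\zeta_{t_0+j/\eta^2}\|\ge e^{j\gamma/2}\|\Pi\zeta_{t_0}\|\qquad(j\in\mathbb N).
\]
This contradicts $\|\zeta_t\|\le2$.
\end{proof}

\section{Averaging and bounds on the remainders}\label{s:rem}

\begin{proof}[Proof of Lemma \ref{l:avg}]
We assume that $(a_1^n)$ and $(a_3^n)$ are tight. The other cases are symmetric, using
$\cN_t(A,B)^*=\cN_t(B,A)$. In the variable $S=\eta_n^2t$, the integrand is uniformly bounded
by \eqref{Wbound}. It therefore suffices to prove convergence for each fixed $T$.

\emph{Step 1: freezing the memory.} Fix $S\in(0,T_0]$ and let $t=S/\eta_n^2$. Put
\[
g^n=\ov{a_1^n}a_2^n-\rho^{A_1(S),A_2(S)},\qquad\Delta_n=\cW[g^n](t).
\]
For fixed $\sigma\ge0$, consider the differences
\[
a_i^n(t-\sigma)-e^{-i(t-\sigma)H}A_i(S).
\]
They are bounded, and each of their spectral components tends to zero. So they tend to zero
weakly for $i=2$, and in norm for $i=1$. The vectors $e^{-i(t-\sigma)H}A_1(S)$ lie in a
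compact subset of $L^2$. Hence $\int h\,g^n_{t-\sigma}\,dy\to0$ for every $h\in L^\infty$.

Take $h=v(x-\cdot)$ and $h=K_\sigma(x-\cdot)$. By \eqref{star},
$|K_\sigma*g^n_{t-\sigma}(x)|\le CK^*(\sigma,x)$, which is integrable in $\sigma$ by Lemma
\ref{l:kernel}. Dominated convergence gives $\Delta_n(x)\to0$ for every $x$, and
$|\Delta_n|\le C$. As multiplication operators, the $\Delta_n$ thus tend to zero strongly,
and so uniformly on compact subsets of $L^2$. In particular $\|\Delta_na_3^n(t)\|\to0$.

\emph{Step 2: freezing the other factors.} By Step 1, the integrand equals
\[
\big\langle e^{itH}a_4^n(t),\ \cN_t(A_1(S),A_2(S))\,e^{itH}a_3^n(t)\big\rangle+o(1).
\]
Here $e^{itH}a_3^n(t)\to A_3(S)$ in norm, and $e^{itH}a_4^n(t)\to A_4(S)$ weakly. By
\eqref{Nbound}, the vectors $\cN_t(A_1(S),A_2(S))A_3(S)$ are bounded in $Y$, so they lie in
a compact subset of $L^2$. We may therefore replace both factors by their limits. By
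dominated convergence in $S$, it remains to prove
\[
\int_0^T\ip{A_4,\cN_{S/\eta_n^2}(A_1,A_2)A_3}\,dS\longrightarrow\int_0^T\ip{A_4,\cM(A_1,A_2)A_3}\,dS .
\]

\emph{Step 3: oscillation.} Replace each $A_i$ by $\sum_{k\le N}P_kA_i$. By \eqref{Nbound}
and dominated convergence, the error on both sides tends to zero as $N\to\infty$, uniformly
in $n$. For fixed $N$, \eqref{phase} leaves finitely many terms. Those with a nonzero
frequency vanish by the Riemann--Lebesgue lemma. The others add up to the right side.

For $\widetilde\cW$, replace $K$ by $\partial_\sigma K$. If all four paths are tight, both
limits in Step 2 hold in norm, so the operator bound on $Y$ is not needed.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:cross}]
By \eqref{apriori}, $\|R(0,t)\|_\Hh\le2\Lambda'$. By density, in the first pairing we may
replace $u_0$ by a Schwartz function $u_*$. Let $G_\tau=|\nabla|e^{-i\tau|\nabla|}(w*u_*)$.
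Then Lemma \ref{l:kernel} gives
\[
|\ip{u_*,R(0,t)}_\Hh|\le\eta\int_0^\infty G^*(\tau,0)\|\rho_\tau\|_*\,d\tau=O(\eta).
\]
For the second pairing, let $G_\sigma=|\nabla|e^{i\sigma|\nabla|}(w*w)$. By \eqref{star},
its modulus is at most
\[
C\eta^2\int_0^{t_1}\!\!\int_{t_1}^\infty G^*(\tau'-\tau,0)\,d\tau'd\tau
=C\int_0^{T_0}\!\!\int_{S/\eta^2}^\infty G^*(\sigma,0)\,d\sigma\,dS .
\]
This tends to zero by Lemma \ref{l:kernel} and dominated convergence.
\end{proof}

\appendix

\section{Weighted decay estimates}\label{a:decay}

\begin{proof}[Proof of Lemma \ref{l:kernel}]
It suffices to treat the sign $+$. Write $G_t=S_t*\psi^\sharp$ with
$\psi^\sharp=(1-\Delta)^2\psi\in L^1$. In polar coordinates, with $r=|x|$,
\[
S_t(x)=\frac{h(t+r)-h(t-r)}{4\pi^2ir},\qquad
h(y)=\int_0^\infty e^{iyk}\frac{k^{1-m}}{(1+k^2)^2}\,dk .
\]
One integration by parts gives $|h(y)|\le C\ip y^{-1}$. The amplitude of $h'$ is integrable
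and vanishes at $k=0$, so two integrations by parts give $|h'(y)|\le C\ip y^{-2}$. Use the
first bound if $r\ge\ip t/2$. Otherwise use the second, noting that $\ip y\ge\ip t/2$ on
$[t-r,t+r]$. In both cases,
\[
|S_t(x)|\le C\ip t^{-1}\ip{|t|-|x|}^{-1}.
\]
Since $\kappa\le1$ and $\ip{|t|-|x|}\le C\ip y\ip{|t|-|x-y|}$, it follows that
\[
G^*(t,x)\le C\int\ip t^{-1}\ip{|t|-|x-z|}^{-\kappa}|\psi^\sharp(z)|\,dz .
\]
Finally, $\ip t^{-1}\ip{|t|-r}^{-\kappa}\le\ip t^{-1-\kappa}+\ip{|t|-r}^{-1-\kappa}$. The
integral of the right side in $t$ is bounded uniformly in $r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:free}]
We use a $TT^*$ argument. Let $G_t=e^{it|\nabla|}(w*w)$, and let $g_t(x)$ be bounded,
measurable and compactly supported in $(t,x)$. By \eqref{star}, Lemma \ref{l:kernel} and
Young's inequality in time,
\[
\Big\|\int e^{it|\nabla|}w*g_t\,dt\Big\|^2
\le C\iint G^*(s-t,0)\|g_t\|_*\|g_s\|_*\,ds\,dt\le C\int\|g_t\|_*^2\,dt .
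\]
Pairing with $u_0$ gives
\[
\Big|\int\ip{g_t,w*e^{-it|\nabla|}u_0}\,dt\Big|\le C\|u_0\|\Big(\int\|g_t\|_*^2\,dt\Big)^{1/2}.
\]
The claim follows by duality.
\end{proof}

\section{The spectral conditions and proof of Proposition \ref{p:spec}}\label{a:spec}

The normalization $V\ge1$ plays no role here. We use two standard facts from perturbation
theory \cite{Kato}.

\emph{Continuity.} Suppose $V_n\to V$ almost everywhere, with common local bounds and a
common lower bound of the form (H1). Then the resolvents converge in norm. Indeed, they
converge strongly because $C_c^\infty$ is a common core, and they are self-adjoint and map
the unit ball into one compact set.

\emph{Analyticity.} Let $U$ be real and bounded. Along $V+sU$, an eigenvalue that stays
simple is real-analytic in $s$, and so is its real normalized eigenfunction $\chi(s)$.
Agmon's estimate bounds $\|e^{\ip x}\chi(s)\|$ locally uniformly for complex $s$, so
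$\chi(s)$ is analytic in that weighted space too. Fourier transforms of products of such
eigenfunctions are therefore jointly real-analytic in $(s,\xi)$. For radial potentials the
same holds within each angular momentum sector.

\subsection{Generic traps}
Fix $N$. The set of Schwartz perturbations for which the lowest $N+1$ eigenvalues are simple
is open. It is also dense. To see this, let $\psi_1,\psi_2$ be real and orthonormal in one
eigenspace. After a rotation by $\pi/4$ if necessary, $\psi_1\psi_2\not\equiv0$. Any
$U\in C_c^\infty$ with $\int U\psi_1\psi_2\ne0$ splits the eigenvalue at first order.
Finitely many such arbitrarily small perturbations suffice.

On this set, consider the finitely many continuous functions $Q$ of the two forms
\[
E_m+E_j-E_k-E_l,\qquad
\int_{S^2}\big|\widehat{\chi_j\chi_k}((E_k-E_j)\omega)\big|^2d\omega .
\]
All indices are at most $N$, with $\{m,j\}\ne\{k,l\}$ in the first and $j<k$ in the second.
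By Baire's theorem, it suffices to show that each $Q$ is nonzero on a dense subset.

Let $V$ now denote a potential in the set. We will find $U\in C_c^\infty$ such that
$Q(V+U)\ne0$ and the lowest $N+1$ eigenvalues stay simple along $V+sU$, $0\le s\le1$.
Analyticity then gives $Q(V+sU)\ne0$ for all small $s>0$.

For the first form we use \cite[Proposition 3.2]{MS}. It states that, among locally bounded
potentials tending to infinity, those for which finitely many given eigenvalues are simple
and violate a given nontrivial rational linear relation are open and dense in the $L^\infty$
topology. This provides $U$ with $Q(V+U)\ne0$ and $\|U\|_{L^\infty}$ arbitrarily small. By
continuity we may cut off and mollify $U$, without increasing its supremum.

For the second form, let $V_\lambda(x)=\lambda^2V(\lambda x)$. Its eigenvalues are
$\lambda^2E_j$ and its eigenfunctions are $\lambda^{3/2}\chi_j(\lambda x)$. So
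\[
Q(V_\lambda)=\int_{S^2}\big|\widehat{\chi_j\chi_k}(\lambda(E_k-E_j)\omega)\big|^2d\omega .
\]
This is analytic in $\lambda>0$. It is not identically zero, since $\chi_j\chi_k\not\equiv0$
by unique continuation. By continuity, for $\lambda$ near $1$ the lowest $N+1$ eigenvalues of
$V+\vartheta(V_\lambda-V)$ are simple for every function $0\le\vartheta\le1$. Fix such a
$\lambda$ with $Q(V_\lambda)\ne0$. Then take $U=\vartheta(V_\lambda-V)$, where
$\vartheta\in C_c^\infty$ equals $1$ on a sufficiently large ball. This proves (1).

\subsection{A harmonic trap with a Gaussian dimple}
For $V=|x|^2$, level $N$ has energy $2N+3$ and is spanned by
$e^{|x|^2/2}\partial^ae^{-|x|^2}$ with $|a|=N$. For nonzero $\psi$ in this level,
$\widehat{\chi_0\psi}$ is a Gaussian times a nonzero homogeneous polynomial. It vanishes
identically on no sphere centered at the origin. This proves the first sentence of (3).

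For $|x|^2-se^{-\pi|x|^2}$, separation of variables gives analytic branches $E_{n\ell}(s)$,
$s\in\R$. With $N=2n+\ell$, we have $E_{n\ell}(0)=2N+3$ and
\[
E_{n\ell}'(0)=-\int_0^\infty\varrho_{n\ell}(y)\,y^{1/2}e^{-(1+\pi)y}dy,\qquad
\varrho_{n\ell}(y)=\frac{n!}{(n+\ell+\frac12)!}\,y^\ell L_n^{(\ell+1/2)}(y)^2 ,
\]
where $L_n^{(\ell+1/2)}$ is the Laguerre polynomial. The polynomial $\varrho_{n\ell}$ has
degree $N$ and vanishes to order exactly $\ell$ at $0$. Its lowest and highest coefficients
are positive. The highest is $1/(n!\,(N-n+\frac12)!)$, which for fixed $N$ is strictly
increasing in $0\le n\le N/2$.

Suppose four branches, labelled $a,b,c,d$, satisfy $E_a+E_b=E_c+E_d$ for all $s$. Then
$N_a+N_b=N_c+N_d$. Termwise integration writes $(1+\pi)^{3/2}E_{n\ell}'(0)$ as a polynomial
in $(1+\pi)^{-1}$ with rational coefficients. That polynomial depends linearly and
injectively on $\varrho_{n\ell}$. Since $\pi$ is transcendental,
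\[
\varrho_a+\varrho_b=\varrho_c+\varrho_d .
\]
Comparing degrees, we may assume $N_a=N_c\ge N_b=N_d$. If $N_a>N_b$, the highest
coefficients give $a=c$. If $N_a=N_b$, the orders of vanishing at $0$ show that the two sides
share a branch. In both cases the remaining two branches have the same $\varrho$, so
$\{a,b\}=\{c,d\}$.

Thus every nontrivial relation between four branches holds for at most countably many $s$.
This includes crossings, which are the case $b=d$. For all other $s$, every level is
non-resonant and consists of one multiplet $(n,\ell)$.

For an excited multiplet, let $\psi$ run through the basis given by real spherical harmonics.
Consider the Gram determinant in $L^2(S^2)$ of the functions
$\omega\mapsto\widehat{\chi_0\psi}((E_{n\ell}-E_{00})\omega)$. It is real-analytic in $s$ and
positive at $s=0$. So it too has at most countably many zeros. This proves (2).

\subsection{Failure of condensation in the harmonic trap}
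Let $V=|x|^2$, let $v$ and $w$ be radial, and put
\[
\psi_n=(\pi^{3/2}n!)^{-1/2}(x_1+ix_2)^ne^{-|x|^2/2}.
\]
Up to a factor, $\psi_n$ is the only vector of level $n$ with angular momentum $n$ about the
$x_3$-axis. Since $\cK_\nu$ commutes with rotations, $\cM(\psi_j,\psi_k)\psi_l$ is a multiple
of $\psi_{k+l-j}$, and is zero if $k+l<j$. The closed span $Y_*\subset Y$ of the $\psi_n$ is
therefore invariant under the cascade. It contains the solution $e^{-i\mu T}\psi_1$, where
$\mu=\ip{|\psi_1|^2,\cK_0|\psi_1|^2}\in\R$.

Write $F=e^{-i\mu T}(\psi_1+z)$ with $z=\sum z_n\psi_n$. Then
$\partial_Tz=Lz+\mathcal Q(z)$, where $\mathcal Q$ consists of bounded quadratic and cubic
terms on $Y_*$. The operator $L$ is bounded, real-linear and block diagonal.
\begin{itemize}
\item On $z_1$ it is the nilpotent map $z_1\mapsto-2i\mu\re z_1$.
\item On $z_m$, $m\ge3$, it multiplies by a number with real part
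$-\Gamma_{2m-2}(\ov{\psi_1}\psi_m)$. This tends to $0$ as $m\to\infty$, by \eqref{Gbound}.
\item In the variables $y=(y_0,y_1)=(\ov{z_0},z_2)$, it gives the system
\[
-i\partial_Ty_0=(r_0+c_{00})y_0+c_{01}y_1,\qquad
i\partial_Ty_1=c_{10}y_0+(r_1+c_{11})y_1 .
\]
Here $r_0,r_1\in\R$, $c_{ij}=\ip{g_i,\cK_2g_j}$, $g_0=\ov{\psi_0}\psi_1$ and
$g_1=\ov{\psi_1}\psi_2$.
\end{itemize}
By \eqref{FGR}, solutions of the last system satisfy
\begin{equation}\label{inertia}
\partial_T\big(|y_1|^2-|y_0|^2\big)=-2\Gamma_2(y_0g_0+y_1g_1).
\end{equation}
The function $\widehat g_0$ is a nonzero multiple of $(\xi_1+i\xi_2)e^{-|\xi|^2/4}$, and
\[
\widehat g_1=2^{-1/2}\Big(2-\frac{\xi_1^2+\xi_2^2}4\Big)\widehat g_0 .
\]
On $|\xi|=2$ the factor is positive and not constant. Hence the right side of
\eqref{inertia} is negative definite, and $\im c_{01}<0$ by \eqref{FGR}.

By \eqref{inertia}, this $2\times2$ system has no eigenvalue on the imaginary axis. If both
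eigenvalues had positive real part, every solution would tend to zero as $T\to-\infty$. Then
\eqref{inertia} would force $|y_1|\le|y_0|$ for every $y\in\mathbb C^2$, which is false. So
one eigenvalue has real part $-\lambda<0$. Its eigenvector has $y_0\ne0$, because
$c_{01}\ne0$. We obtain a solution $z^{\rm lin}$ of $\partial_Tz=Lz$ with
$\|z^{\rm lin}(T)\|_Y=e^{-\lambda T}$ and $z^{\rm lin}_0(0)\ne0$.

We finish with the Lyapunov--Perron construction. The real parts of the spectrum of $L$
accumulate only at $0$. Choose $b\in(\lambda,2\lambda)$ with $-b$ at positive distance from
them. Then $\partial_T-L$ has a bounded right inverse $\mathcal G$ on continuous functions
with the norm $\sup_{T\ge0}e^{bT}\|z(T)\|_Y$. It is obtained by integrating from $0$ on the
spectral subspace with real part below $-b$, and from $\infty$ on the complementary one. For
small $s>0$, the map
\[
\tilde z\mapsto\mathcal G\mathcal Q(sz^{\rm lin}+\tilde z)
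\]
is a contraction on the ball of radius $s$, and its fixed point has norm $O(s^2)$. The
resulting solution $z=sz^{\rm lin}+\tilde z$ has $z_0(0)\ne0$ and tends to zero in $Y$. By
conservation of mass, $\|F\|=1$. Thus $p_0(F(0))>0$ and $p_1(F(T))\to1$. This proves (3).
\qed

\end{document}
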